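\documentclass[]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{\sc Theorem}
\newtheorem{claim}{\sc Claim}
\newtheorem{lem}{\sc Lemma}
\newtheorem{example}{\sc Example}
\def\C{\mathbb{C}}
\def\CD{\widehat\C}
\def\Ende{\hfill$\square$}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent {\it Proof.~}}
\def\und{\quad{\rm and}\quad}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\begin{center} {\Large\sc $L$-Functions and Meromorphic Functions\\ Sharing Values and Sets\\}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{quote}{\sc Abstract.} A meromorphic function that shares three values with the {\sc Riemann} zeta-function, ignoring multiplicities, is shown to be the zeta-function. Nothing is assumed about its growth or its poles. Likewise, a non-empty finite set $S\subset\C$ determines $\zeta$ through its preimage if and only if $S$ has no M\"obius symmetry, which answers a question of {\sc Yuan}, {\sc Li}, and {\sc Yi} for one shared set. Both results follow from a theorem on the functions $L$ of positive degree in the extended {\sc Selberg} class: if $f^{-1}(B)=L^{-1}(A)$ holds in some left half-plane, for finite sets $A\subset\C$ and $B\subset\CD$ with at least three elements each, then $f$ is a rational function of a root of $L$.\end{quote}

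\section{Introduction}

Two meromorphic functions $f$ and $g$ {\it share the set} $S\subset\CD$ if $f^{-1}(S)=g^{-1}(S)$, and they {\it share the value} $a$ if they share $\{a\}$. One adds {\sc CM} if the multiplicities agree as well, and {\sc IM} to stress that they are ignored. By {\sc Nevanlinna}'s classical theorem, five shared values force $f=g$. The case of four values has recently been settled by {\sc Wen}, {\sc Wu}, and {\sc Yao}.

\smallskip{\sc Theorem A~ (\cite{WWY})} {\it Non-constant meromorphic functions in the plane that share four values {\sc IM} are algebraically dependent.}

\smallskip For three values this is false, even {\sc CM}. More can be expected if one of the functions is $\zeta$, or belongs to the {\it extended {\sc Selberg} class} \cite{KP}. This class consists of the {\sc Dirichlet} series $L(s)=\sum a(n)n^{-s}\not\equiv0$, $s=\sigma+it$, that converge absolutely for $\sigma>1$, become entire of finite order when multiplied by a power of $s-1$, and satisfy
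\be\label{FE}\Lambda(s):=Q^s\prod_{j=1}^J\Gamma(\lambda_js+\mu_j)\,L(s)=\omega\,\overline{\Lambda(1-\bar s)}\ee
with $Q>0$, $\lambda_j>0$, $\Re\mu_j\ge0$, and $|\omega|=1$. The number $d=2\sum\lambda_j$ is the {\it degree}. In this paper an {\it $L$-function} is a member of this class with $d>0$.

{\sc Liao} and {\sc Yang} \cite{LY} asked whether a meromorphic function that shares two values {\sc CM} and a third one {\sc IM} with $\zeta$ must be equal to $\zeta$. Answers and refinements can be found in \cite{GGS,HLW,Li,LiYi}. To the best of my knowledge each of them either counts multiplicities at some value or restricts the competing function, usually by allowing only finitely many poles. The model result is due to {\sc Li}.

\smallskip{\sc Theorem B~ (\cite{Li})} {\it Let $f$ be meromorphic in the plane with finitely many poles. If $f$ shares one finite value {\sc CM} and another finite value {\sc IM} with an $L$-function $L$ of the {\sc Selberg} class, then $f=L$.}

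\smallskip {\sc Yuan}, {\sc Li}, and {\sc Yi} \cite{YLY} then asked how a meromorphic function and an $L$-function are related if they share one or two finite {\it sets}. The answers obtained so far concern zero sets of polynomials subject to additional conditions; see \cite{BKK,MS,YLY}. Much more is known if {\it both} functions are $L$-functions, normalised by $a(1)=1$.

\smallskip{\sc Theorem C~ (\cite{GHK,KB})} {\it Two normalised $L$-functions coincide if they share a finite non-zero value {\sc IM}, or a non-empty finite subset of $\C$ {\sc CM}.}

\smallskip In the present paper the competing function is arbitrary, the sets are arbitrary, and no multiplicities are counted. We use only the so-called trivial $a$-points of $L$, which lie extremely close to its trivial zeros. They were located by {\sc Gonek}, {\sc Haan}, and {\sc Ki} \cite{GHK}, who, following {\sc Ki} \cite{Ki}, used them to compare two $L$-functions. We show that near most trivial zeros the pair $(L,f)$ lies very close to one of finitely many algebraic curves, and then that it lies on one of them. A plan of this kind, from local models to a global equation, also underlies the proof of Theorem A. Our second step is different, though: it is a borderline case of the {\sc Blaschke} uniqueness theorem in a perforated half-plane.

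We use the theorems of {\sc Montel}, {\sc Schottky}, and {\sc Picard}, and {\sc Ahlfors}' theory of covering surfaces, all of which are in {\sc Hayman}'s book \cite{Hayman}. The chordal distance is denoted $[a,b]$, the spherical derivative $f^\sharp=|f'|/(1+|f|^2)$, and $D(z,r)$ is the open disc of radius $r$ about $z$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\section{The Trivial Zeros}\label{ZEROS}

Let $L$ be an $L$-function. It is convenient to use the variable
$$z=x+iy=-s-\sigma_0,$$
with $\sigma_0$ large, and to write $L(z)$ for the resulting function. The zeros of $\sin\pi(\lambda_js+\mu_j)$ form an arithmetic progression $Z_j$ in the $z$-plane with real step $1/\lambda_j$. We set $H=\{x>0\}$ and $Z=H\cap\bigcup_jZ_j$, and choose $Y$ such that all points within distance $1$ of some $Z_j$ satisfy $|y|\le Y$.

\begin{lem}\label{SIZE} For $\sigma_0$ large and $x\ge-2$,
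$$\log|L(z)|=\sum_{j=1}^J\log\min\{1,\dist(z,Z_j)\}+\ell(z)$$
holds with $c\,(x+3)\log(|z|+3)\le\ell(z)\le C(x+3)\log(|z|+3)$. Moreover, $\inf\ell\to\infty$ as $\sigma_0\to\infty$.\end{lem}

\proof By (\ref{FE}) and the reflection formula,
$$L(s)=\omega Q^{1-2s}\,\overline{L(1-\bar s)}\prod_{j=1}^J\Gamma(\lambda_j(1-s)+\bar\mu_j)\,\Gamma(1-\lambda_js-\mu_j)\,\frac{\sin\pi(\lambda_js+\mu_j)}\pi.$$
For $-\sigma$ large, the first non-zero term of the {\sc Dirichlet} series gives $\log|L(1-\bar s)|=O(|\sigma|)$. {\sc Stirling}'s formula yields
$$\log|\Gamma(w)|=(\Re w-{\textstyle\frac12})\log|w|-{\textstyle\frac\pi2}|\Im w|+O(\Re w)\qquad(\Re w\ge1),$$
and $|\sin\pi w|$ is comparable with $e^{\pi|\Im w|}\min\{1,\dist(w,\mathbb Z)\}$. The terms linear in $|t|$ cancel, which leaves $\ell=d|\sigma|\log|s|+O(|\sigma|+\log|s|)$.\Ende

\smallskip In particular, $Z$ is the zero set of $L$ in $H$, and the multiplicities are at most $J$. For fixed $K\ge1$ and $z\in H$ of large modulus we also obtain
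\be\label{holes}\begin{aligned}
|L(z)|\le K\quad&\Longrightarrow\quad\log(1/\dist(z,Z))\ge c\,|z|\log|z|,\cr
|L(z)|=K\quad&\Longrightarrow\quad\log(1/\dist(z,Z))\le C|z|\log|z|,
\end{aligned}\ee
where $c$ and $C$ do not depend on $K$.

If some ratio $\lambda_i/\lambda_j$ is irrational, distinct zeros may come very close to each other. This happens rarely, however. For $0<\delta\le1$ we call $\xi\in Z$ {\it $\delta$-isolated} if $D(\xi,\delta)$ contains no other point of $Z$.

\begin{lem}\label{SEP} For every $X>0$ there exists $\delta>0$ such that each strip $|x-x_0|\le X$ contains at most $J^2$ points of $Z$ that are not $\delta$-isolated.\end{lem}

\proof Fix $i$ and $j$, and consider the points $\xi\in Z_i$ in the strip that satisfy $0<|\xi-\xi'|<\delta$ for some $\xi'\in Z_j$. If $\lambda_i/\lambda_j$ is rational, the set $Z_i-Z_j$ is discrete, so there are none for small $\delta$. If it is irrational, two such points give integers $k,l$ with $0<|k|\le2X\lambda_i$ and $|k/\lambda_i-l/\lambda_j|<2\delta$. This is impossible for small $\delta$.\Ende

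\smallskip Now fix $\delta$, and let $\xi$ be a $\delta$-isolated zero of large modulus and of multiplicity $m$. Any branch of $L^{1/m}$ is holomorphic on $D(\xi,\delta)$ with a single, simple zero. By Lemma~\ref{SIZE}, its modulus on $|z-\xi|=\delta/2$ exceeds
$$r_\xi=\exp(c_0|\xi|\log|\xi|),$$
where $c_0>0$ depends only on $L$. By {\sc Rouch\'e}'s theorem it assumes each value $w$ with $|w|<r_\xi$ exactly once in $D(\xi,\delta/2)$, at the point $z_\xi(w)$, say. The map $z_\xi$ is univalent, and $\varepsilon_\xi=|z_\xi'(0)|$ tends to zero. By {\sc Koebe}'s distortion theorem,
\be\label{coord}L(z_\xi(w))=w^m\und z_\xi(w)-\xi=z_\xi'(0)\,w\,(1+o(1))\ee
hold as $\xi\to\infty$, uniformly for bounded $w$.

The following examples show what has to be allowed for in a uniqueness theorem.

\begin{example}\label{EX1}\rm If $L$ is entire, like the $L$-function of a non-principal primitive {\sc Dirichlet} character, then $f=2L/(1+L^2)$ shares $0$, $1$, and $-1$ with $L$. For $L=\zeta$ this fails at exactly one point, namely $s=1$.\end{example}

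\begin{example}\label{EX2}\rm The function $R(w)=\dfrac{2w^3+1}{w(w^3+2)}$ satisfies $R(w)-1=-\dfrac{(w-1)^3(w+1)}{w(w^3+2)}$, and $R(\epsilon w)=\epsilon^2R(w)$ for $\epsilon^3=1$. Hence $f=R(\zeta)$ shares the three cube roots of unity with the $L$-function $\zeta^2$. Thus roots of $L$ do occur.\end{example}

\begin{example}\label{EX3}\rm In the half-plane $\sigma<0$, the function $\tan(\pi s/6)$ assumes the values $0$ and $\pm\sqrt3$ precisely at the zeros of $\zeta$. The function $f$ defined by $\dfrac{f-a}{f-b}=e^s\,\dfrac{L-a}{L-b}$ shares $a$ and $b$ {\sc CM} with $L$. In degree zero, $1+2\cdot4^{-s}$ shares the four values $0,1,2,\infty$ with $1+4^s/2$.\end{example}

\section{Results}\label{MAIN}

Our standing hypothesis is the following.

\begin{itemize}\item[{\sc (H)}] $L$ is an $L$-function, $A\subset\C$ and $B\subset\CD$ are finite sets, and in some half-plane $\sigma<\sigma_*$ the function $f$ is meromorphic and satisfies $f^{-1}(B)=L^{-1}(A)$. In addition, one of these conditions holds:
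\begin{itemize}
\item[(a)] $|A|\ge3$ and $|B|\ge3$;
\item[(b)] $|A|=2$ and $|B|\ge4$;
\item[(c)] $A=\{a_1,a_2\}$, $|B|=3$, and $f(L^{-1}(a_1))\cap f(L^{-1}(a_2))=\emptyset$.
\end{itemize}\end{itemize}

\begin{theo}\label{T1} Under hypothesis {\sc (H)} there exist an integer $n\ge1$, a function $h$ holomorphic in a left half-plane, and a non-constant rational function $R$ such that
\be\label{concl}L=h^n,\quad f=R(h),\und R^{-1}(B)\setminus\{\infty\}=\{w:w^n\in A\}.\ee
If $f$ is meromorphic in the plane, so is $h$.\end{theo}

The proof occupies sections~\ref{PREL} and \ref{CURVE}. Example~\ref{EX3} shows that neither $|A|=1$ nor $|B|=2$ can be admitted.

We say that $L$ is {\it not a power} if it cannot be written as $h^n$ with $n\ge2$ and $h$ meromorphic in the plane. This is so whenever $L$ has a simple zero or a simple pole, for example for $\zeta$, for {\sc Dedekind} zeta-functions, and for the $L$-functions of primitive {\sc Dirichlet} characters.

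\begin{theo}\label{T2} Let $f$ be meromorphic in the plane and let $L$ be an $L$-function.
\begin{itemize}
\item[(i)] If $f$ has finitely many poles and shares two finite values {\sc IM} with $L$, then $f=L$.
\item[(ii)] If $L$ is not a power and $f$ shares three values in $\CD$ {\sc IM} with $L$, then either $f=L$, or else $L$ is entire, the values are of the form $a$, $b$, $\frac12(a+b)$ with $a,b\in\C$, and
\be\label{quad}\frac{f-a}{f-b}=-\Big(\frac{L-a}{L-b}\Big)^2.\ee
\end{itemize}
In particular, $\zeta$ is the only meromorphic function that shares three values with $\zeta$.\end{theo}

Part (i) removes the {\sc CM} from Theorem B. The exception in part (ii) is Example~\ref{EX1}, and by Examples~\ref{EX2} and \ref{EX3} neither the hypothesis on $L$ nor the number three can be dispensed with. For sets we obtain

\begin{theo}\label{T3} Let the $L$-function $L$ not be a power, and let $f$ be meromorphic in the plane and share a finite set $S\subset\C$, $|S|\ge3$, with $L$ {\sc IM}. Then either $f=M(L)$ with a M\"obius transformation $M$ that permutes $S$, or else $|S|=3$, $L$ is entire, and $f=R(L)$ with a rational function $R$ of degree two such that $R^{-1}(S)=S\cup\{\infty\}$.\end{theo}

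{\sc Addendum to Theorem~\ref{T3}.} {\it Let $L$ be as above, and let $S\subset\C$ be finite and non-empty.
\begin{itemize}
\item[I.] $L$ is the only meromorphic function that shares $S$ with $L$ if and only if no M\"obius transformation except the identity permutes $S$.
\item[II.] $L$ is the only such function with finitely many poles if and only if no affine map except the identity permutes $S$.
\end{itemize}}

The smallest sets of this kind thus have five and three elements, respectively. These consequences of Theorem~\ref{T1} are proved in section~\ref{COR}.

\section{Proof of Theorem~\ref{T1}: Preliminary Results}\label{PREL}

We begin with the local models. For a non-empty finite set $W\subset\C$, let $\mathcal R(W)$ consist of the constants $b\in B$ and of the non-constant rational functions $R$ with $R^{-1}(B)\setminus\{\infty\}=W$. This set is finite. Indeed, a rational function of degree $e$ assumes three values at no fewer than $e+2$ points, so $e<|W|$, and it is determined by the divisors of these three values.

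Here and below we apply M\"obius transformations to the target whenever this is convenient. They change chordal distances and spherical derivatives only by bounded factors.

\begin{lem}\label{MODEL} Let $\varphi_n$ be meromorphic in $|w|<r_n$, where $r_n\to\infty$, and suppose $\varphi_n^{-1}(B)=W$. Then there exists $R\in\mathcal R(W)$ such that, along some subsequence, $[\varphi_n(w),R(w)]=O(r_n^{-1/2})$ holds uniformly on each compact subset of $\C$.\end{lem}

\proof By {\sc Montel}'s theorem we may assume that $\varphi_n$ converges on $\C\setminus W$ to some $R$, which is either constant or omits $B$ there. We may also assume that $\varphi_n|_W$ does not depend on $n$. In a small disc about a point of $W$, all $\varphi_n$ omit two fixed values of $B$. One of them, which we move to $\infty$, is also omitted by $R$ in the punctured disc. By the maximum principle the convergence extends across $W$. Hence $R(W)\subset B$, and {\sc Picard}'s theorem gives $R\in\mathcal R(W)$.

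Let $R$ be constant, say $R=0$ and $\{0,1,\infty\}\subset B$. Then $\varphi_n$ vanishes on $W$ and omits $1$ and $\infty$ in the whole disc $|w|<r_n$. By {\sc Schottky}'s theorem $|\varphi_n|\le C$ on $|w|\le r_n/2$, and the {\sc Schwarz} lemma yields $\varphi_n=O(1/r_n)$ on compact sets.

If $R$ is not constant, we arrange that $\{0,1,\infty\}\subset B$ and $R(\infty)\ne1$. Then $R(w_1)=1$ for some $w_1\in W$. By {\sc Hurwitz}' theorem, for large $n$ the function $U_n=\varphi_n/R$ has neither zeros nor poles in $|w|<r_n$, and $U_n(w_1)=1$. Choose $r_0$ with $W\subset D(0,r_0)$. In the annulus $r_0<|w|<r_n$, where $\varphi_n$ omits $0,1,\infty$, each point of $|w|=r_n/2$ has hyperbolic distance $O(\log\log r_n)$ from the circle $|w|=2r_0$, on which the $\varphi_n$ are uniformly bounded. By {\sc Schottky}'s theorem, $1+\log^+|\varphi_n|$ grows at most by a constant factor along a path of hyperbolic length one. Therefore $\log|U_n|\le(\log r_n)^C$ on $|w|=r_n/2$, and hence inside this circle. The {\sc Borel}--{\sc Carath\'eodory} inequality, applied to the branch of $\log U_n$ that vanishes at $w_1$, gives $U_n=1+O((\log r_n)^C/r_n)$ on compact sets.\Ende

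\smallskip From now on {\sc (H)} is assumed, and $f$ is written as a function of $z$. We fix $\sigma_0$ so large that {\sc (H)} holds for $x\ge-2$, and that $\ell>\log(1+\max_{a\in A}|a|)$ there. Then all points of $L^{-1}(A)=f^{-1}(B)$ with $x\ge-2$ lie in the strip $|y|\le Y$, and by (\ref{holes}) their distance from $Z$ tends to zero. With
$$W_m=\{w:w^m\in A\}\und K_0=2\max\{1,\max_{a\in A}|a|\},$$
relation (\ref{coord}) shows for every large $\delta$-isolated zero $\xi$ of multiplicity $m$:
\be\label{phixi}\begin{array}{l}
\varphi_\xi=f\circ z_\xi\hbox{ is meromorphic in }|w|<r_\xi\hbox{ and satisfies }\varphi_\xi^{-1}(B)=W_m;\cr
f\hbox{ omits }B\hbox{ in the annulus }K_0\varepsilon_\xi<|z-\xi|<\delta/2.
\end{array}\ee
We will repeatedly use the following consequence of {\sc Montel}'s theorem:
\be\label{Marty}\varphi^\sharp(z)\le C/r\quad\hbox{if $\varphi$ is meromorphic and omits $B$ in $D(z,r)$.}\ee
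Let $\Sigma=\{z\in H:|y|\le x/10+Y+1\}$. By (\ref{Marty}),
\be\label{outside}f^\sharp\le\frac C{x+1}\quad\hbox{on }H\setminus\Sigma,\qquad f^\sharp\le\frac C{|y|-Y}\quad\hbox{on }\Sigma\cap\{|y|\ge Y+1\}.\ee
We write $\nu$ for the measure $(f^\sharp)^2\,dx\,dy$.

\begin{claim}\label{C1} $\nu(D(z,1))\le C$ for $z\in H$, and $\nu(\Sigma\cap\{|x-x_0|\le1\})\le C$ for all $x_0$.\end{claim}

\proof In view of (\ref{outside}) it suffices to prove the first assertion, and only for large $|z|$. Some circle about $z$ of radius between $2$ and $3$ has distance at least $c$ from all $Z_j$. If $D(z,2)$ meets $L^{-1}(A)$ at all, then $x$ is large, and $|L|$ is large on this circle. By {\sc Rouch\'e}'s theorem, $D(z,2)$ contains at most $n_0$ points of $L^{-1}(A)=f^{-1}(B)$, with $n_0$ independent of $z$.

Let $a(r)=\nu(D(z,r))/\pi$, and let $l(r)$ be the spherical length of the image of $\partial D(z,r)$. {\sc Ahlfors}' second fundamental theorem \cite[Chapter 5]{Hayman} gives $a(r)\le n_0+Cl(r)$ for $r<2$, while $l(r)^2\le Cr\,a'(r)$ by the {\sc Cauchy}--{\sc Schwarz} inequality. If $a(1)>n_0$, integration of $1/r\le Ca'(r)/(a(r)-n_0)^2$ over $1<r<2$ yields $a(1)\le n_0+C$.\Ende

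\smallskip Our aim is to show that almost all of this area comes from the tiny neighbourhoods of $Z$ where $L$ is bounded. The next claim is the only place where the conditions (a)--(c) enter.

\begin{claim}\label{C2} For fixed $T>0$ and $\delta'>0$,
$$\nu(\{z\in H:x\le X,~|y|\le T,~\dist(z,Z)\ge\delta'\})=o(X)\qquad(X\to\infty).$$\end{claim}

\proof It suffices to show, for $X\ge1$, that
\be\label{window}\limsup_{x_0\to\infty}\nu(\{|x-x_0|\le X,~|y|\le T,~\dist(z,Z)\ge\delta'\})\le CX^{1/3},\ee
where $C$ may depend on $T$ and $\delta'$, but not on $X$.

Let $x_n\to\infty$ realise the upper limit. Passing to a subsequence, we may assume that each progression $Z_j-x_n$ converges to a progression $Z_j^*$, and that $f(z+x_n)$ converges to some $F$, locally uniformly off $Z^*=\bigcup_jZ_j^*$. If $F$ is constant, the upper limit is zero. Otherwise $F$ omits $B$ off $Z^*$, and is meromorphic in the plane by {\sc Picard}'s theorem.

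By a diagonal argument we may also assume that each $z^*\in Z^*$ is of one of two types. Either, for all large $n$, just one point $\xi_n-x_n$ of $Z-x_n$ lies near $z^*$; then $z^*$ is called {\it regular}, and the $\xi_n$ are $\delta$-isolated for some fixed $\delta$. Or else, for all large $n$, there are several such points. By Lemma~\ref{SEP}, the set $E$ of points of the second type has at most $J^2$ elements.

Suppose that at a regular point $z^*$ the function $F$ assumes a value of $B$, with multiplicity $k\ge1$. We normalise so that this value is $0$ and $\infty\in B$. For a fixed small $r$ and large $n$, the function $f$ has neither zeros nor poles in $K_0\varepsilon_{\xi_n}<|z-\xi_n|\le r$, and has winding number $k$ along $|z-\xi_n|=r$. The mean value of $\log|f|$ over $|z-\xi_n|=2K_0\varepsilon_{\xi_n}$ is therefore
$$k\log(2K_0\varepsilon_{\xi_n}/r)+O(1)\to-\infty.$$
On the other hand, by (\ref{phixi}) and Lemma~\ref{MODEL}, a subsequence of $\varphi_{\xi_n}$ converges to some $R\in\mathcal R(W_m)$. If $R\not\equiv0$, then $R$ has no zeros near $|w|=2K_0$, and by (\ref{coord}) those mean values are bounded below along this subsequence. Hence $R\equiv0$. Since $\varphi_{\xi_n}(W_m)\subset B$, the function $\varphi_{\xi_n}$ vanishes on all of $W_m$ for large $n$ in the subsequence. This is impossible in case (c). In the other cases $f$ has at least $|W_m|\ge|A|$ zeros and no poles in $D(\xi_n,r)$, so that $k\ge|A|$.

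We now normalise so that $\{0,1,\infty\}\subset B$, in case (b) with a fourth value $\beta\in B$, and set
$$\Phi=\frac{F'^3}{F^2(F-1)^2}~\hbox{ in cases (a) and (c)},\qquad\Phi=\frac{F'^2}{F(F-1)(F-\beta)}~\hbox{ in case (b)}.$$
By what has just been proved, $\Phi$ is holomorphic off $E$. Let $q=3$ and $q=2$, respectively. The densities $|w(w-1)|^{-2/3}$ and $|w(w-1)(w-\beta)|^{-1/2}$ lie between constant multiples of the spherical density and of the hyperbolic density of the corresponding punctured sphere. Thus the {\sc Schwarz}--{\sc Pick} lemma gives
\be\label{Phi}cF^\sharp(z)\le|\Phi(z)|^{1/q}\le C/\dist(z,Z^*).\ee
Every point is the centre of a circle of radius between $1$ and $2$ that has distance at least $c$ from $Z^*$. By the maximum principle, $|\Phi(z)|\le C$ whenever $\dist(z,E)\ge3$. Hence $\Phi$ is rational, and $\Phi(\infty)=0$ by (\ref{Phi}). As $\Phi\not\equiv0$, the set $E$ is not empty. {\sc Cauchy}'s formula for the exterior of the discs of radius $3$ about the points of $E$ yields $|\Phi(z)|\le C/\dist(z,E)$, and so
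$$F^\sharp(z)^2\le C\dist(z,E)^{-2/3}\qquad(\dist(z,E)\ge4).$$
All constants are independent of the sequence $x_n$. At the remaining points with $\dist(z,Z^*)\ge\delta'/2$ we use (\ref{Phi}). Integration over $|x|\le X$, $|y|\le T$ then proves (\ref{window}).\Ende

\smallskip For $K\ge1$ we introduce the perforated half-plane
$$\Omega_K=\{z\in H:|L(z)|>K\}.$$

\begin{claim}\label{C3} For every $\eta>0$ there exists $K\ge1$ such that $\nu(\Omega_K\cap\Sigma\cap\{x\le X\})\le\eta X$ holds for all large $X$.\end{claim}

\proof By (\ref{outside}), the part with $|y|\ge T$ contributes at most $\eta X/4$ if $T$ is large. By Lemma~\ref{SEP} and Claim~\ref{C1} we can choose $\delta$ such that the unit discs about those zeros that are not $\delta$-isolated contribute at most $\eta X/4$.

Let $\xi$ be large and $\delta$-isolated, and let $\delta'<\delta/4$. By (\ref{coord}), the set $\Omega_K\cap D(\xi,\delta')$ is contained in $\frac12K^{1/J}\varepsilon_\xi\le|z-\xi|<\delta'$. We apply (\ref{Marty}) to the function $\tau\mapsto f(\xi+e^\tau)$ in the strip that corresponds to the annulus in (\ref{phixi}). This gives
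$$|z-\xi|f^\sharp(z)\le\frac C{\log(|z-\xi|/(K_0\varepsilon_\xi))}+\frac C{\log(\delta/(2|z-\xi|))},$$
and hence, for large $K$,
$$\nu(\Omega_K\cap D(\xi,\delta'))\le\frac C{\log(K^{1/J}/(2K_0))}+\frac C{\log(\delta/(2\delta'))}.$$
There are $O(X)$ such zeros with real part at most $X+1$. They contribute at most $\eta X/4+O(1)$ if $K$ is large and $\delta'$ is small. What remains is $o(X)$ by Claim~\ref{C2}.\Ende

\section{Proof of Theorem~\ref{T1}: Construction of an Algebraic Curve}\label{CURVE}

In this section we assume $\infty\notin B$, as we may. For $1\le m\le J$ and $R\in\mathcal R(W_m)$, let $P_{m,R}(\mathsf x,\mathsf y)$ be an irreducible polynomial that vanishes on the curve $w\mapsto(w^m,R(w))$. Let $P$ be the product of these finitely many polynomials, of degree $N_1$ in $\mathsf x$ and $N_2$ in $\mathsf y$. We scale $P$ so that the moduli of its coefficients add up to one, and set
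\be\label{defu}u=\log\frac{|P(L,f)|}{|L|^{N_1}(1+|f|^2)^{N_2/2}}.\ee
Then $u\le0$ on the closure of $\Omega_K$, for any $K\ge1$. We have to prove that $P(L,f)\equiv0$, and suppose the contrary. Writing $f$ as a quotient of holomorphic functions without common zeros, we see that
\be\label{Lapl}\Delta u\ge-2N_2\,\nu\quad\hbox{on }\Omega_K\ee
holds in the sense of distributions.

By Lemma~\ref{SEP} we can fix $\delta_0$ such that, for all large $\rho$, at least $c\rho$ of the zeros $\xi$ with $2\rho\le\Re\xi\le3\rho$ are $\delta_0$-isolated. These zeros will be called {\it good}, and the sets $\{|L|=K\}\cap D(\xi,\delta_0/2)$ around them {\it good curves}. We also fix $0<\delta_1\le1$ and radii $\rho_j\in[8^j,8^j+1]$ such that the semicircles
$$\Gamma_j=\{z\in H:|z|=\rho_j\}$$
have distance at least $\delta_1$ from $Z$. The parameter $K$ will be chosen later. It is essential that in Claims~\ref{C4}--\ref{C6} the constants do not depend on $K$; only the meaning of `large' does.

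\begin{claim}\label{C4} There exists $c_1>0$ such that $u\le-c_1\rho\log\rho$ holds on all good curves if $\rho$ is large.\end{claim}

\proof By (\ref{phixi}) and Lemma~\ref{MODEL}, for every large $\delta_0$-isolated zero $\xi$ of multiplicity $m$ there exists $R\in\mathcal R(W_m)$ such that
$$[f(z_\xi(w)),R(w)]\le r_\xi^{-1/3}\qquad(|w|\le K);$$
otherwise a sequence of exceptions would contradict the lemma. The good curve is $z_\xi(\{|w|=K^{1/m}\})$, and $L=w^m$ on it. The function $|P(w^m,\mathsf y)|(1+|\mathsf y|^2)^{-N_2/2}$ is {\sc Lipschitz} continuous in $\mathsf y\in\CD$, uniformly for $|w|\le K$, and vanishes at $\mathsf y=R(w)$. Hence $u\le-\frac13\log r_\xi+O(1)$ on the curve.\Ende

\smallskip The {\sc Green} function of $H$ is
$$G(z,z')=\log\Big|\frac{z+\overline{z'}}{z-z'}\Big|=\frac12\log\Big(1+\frac{4xx'}{|z-z'|^2}\Big).$$

\begin{lem}\label{POT} Let $z\in H$, with $\rho=|z|$ large. Let $\mu$ be a measure on $\Sigma\cap\{|z'|\le9\rho\}$ of total mass at most $\theta\rho$, such that $\mu(D(z,r))\le C_0r$ for all $r>0$. Then $\int G(z,z')\,d\mu(z')\le C\sqrt{C_0\theta}\;x$ holds with an absolute constant $C$.\end{lem}

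\proof We have $\mu(D(z,r))\le\sqrt{C_0\theta\rho r}$ and $G(z,z')\le\log(10\rho/|z-z'|)$. The integral is thus at most
$$\int_0^{10\rho}\mu(D(z,r))\,\frac{dr}r\le C\sqrt{C_0\theta}\,\rho,$$
which suffices if $x\ge\rho/2$. If $x<\rho/2$, then $|z-z'|\ge\rho/2$ for $z'\in\Sigma$, hence $G(z,z')\le72x/\rho$. Since the total mass is at most $C\sqrt{C_0\theta}\,\rho$, the assertion follows again.\Ende

\smallskip For $z\in H$ we set
$$p_j(z)=\frac{N_2}\pi\int_{\Omega_K\cap\{|z'|<\rho_{j+1}\}}G(z,z')\,d\nu(z').$$
By (\ref{Lapl}), $u-p_j$ is subharmonic on $\Omega_K\cap\{|z|<\rho_{j+1}\}$.

\begin{claim}\label{C5} Let $\eta$ and $K$ be as in Claim~\ref{C3}. Then $p_j(z)\le C\log(1+x)+C\sqrt\eta\,x$ holds on $\Gamma_j$ for large $j$, with $C$ independent of $\eta$ and $K$.\end{claim}

\proof Since $\int_{-\infty}^\infty G(z,x'+iy')\,dy'=2\pi\min\{x,x'\}$, it follows from (\ref{outside}) that $H\setminus\Sigma$ contributes at most
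$$C\int_0^\infty\frac{\min\{x,x'\}}{(x'+1)^2}\,dx'=C\log(1+x).$$
To the part in $\Sigma$ we apply Lemma~\ref{POT}. Its total mass is at most $9\eta\rho_j$ by Claim~\ref{C3}. Its mass in $D(z,r)$ is at most $Cr$: for $r\ge\delta_1/2$ this follows from Claim~\ref{C1}, and for $r<\delta_1/2$ from (\ref{Marty}), because $f$ omits $B$ in $D(z,3\delta_1/4)$.\Ende

\smallskip Next we estimate the harmonic measure of the good curves. Let $\mathcal D=\{z\in H:\frac14<|z|<5\}$.

\begin{claim}\label{C6} There exists $c_2>0$ with the following property. Let $\rho=\rho_j$ be large, and let $v\le0$ be subharmonic on $\Omega_K\cap\rho\mathcal D$ and upper semi-continuous on its closure. If $v\le-c_1\rho\log\rho$ on the good curves, then $v(z)\le-c_2x$ on $\Gamma_j$.\end{claim}

\proof Let $g$ be the {\sc Green} function of $\mathcal D$, and set
$$V_1(z)=\sum_{\xi~{\rm good}}g(z/\rho,\xi/\rho)\und V_2(z)=\sum_{\xi\in Z,\,|\xi|\le6\rho}G(z,\xi).$$
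Both functions are non-negative and harmonic on $\Omega_K\cap\rho\mathcal D$, and $V_1$ vanishes on the boundary of $\rho\mathcal D$.

Let $z\in\rho\mathcal D$ satisfy $|L(z)|=K$. By the first part of (\ref{holes}), one term of $V_2$ alone gives $V_2(z)\ge c\rho\log\rho$. The terms of $V_1$ are at most $G(z,\xi)\le\log(10\rho/|z-\xi|)$. At most $Cr$ good zeros satisfy $\delta_0/2\le|z-\xi|\le r$, so the terms with $|z-\xi|\ge\delta_0/2$ add up to at most $C\rho$. There is one further term if $z$ lies on a good curve, and none otherwise. By the second part of (\ref{holes}) this term is at most $C\rho\log\rho$. For suitable constants $C_1$ and $C_2$, the function
$$V=V_1-\frac{C_1}{\log\rho}\,V_2$$
therefore satisfies $V\le C_2\rho\log\rho$ on the good curves, and $V\le0$ on the rest of the boundary of $\Omega_K\cap\rho\mathcal D$. The maximum principle gives $v\le-(c_1/C_2)V$.

Now let $z\in\Gamma_j$. The points $\xi/\rho$ with $\xi$ good stay in a compact subset of $\mathcal D$, and $\pm i$ lie in the interior of straight pieces of $\partial\mathcal D$. By {\sc Hopf}'s lemma, $g(z/\rho,\xi/\rho)\ge cx/\rho$, and so $V_1(z)\ge cx$. Lemma~\ref{POT}, applied to the counting measure of the zeros occurring in $V_2$, gives $V_2(z)\le Cx$. Thus $V(z)\ge cx/2$ for large $\rho$.\Ende

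\smallskip We now choose $\eta$, and with it $K$, and then $x_1>0$, such that Claim~\ref{C5} yields
\be\label{psmall}p_j(z)\le c_2x/2\qquad(z\in\Gamma_j,~x\ge x_1,~j\hbox{ large}).\ee
By Lemma~\ref{SIZE} we can then choose $M$ so large that
$$\psi(z)=\log|L(z)|-M\log|z+3|,$$
which is harmonic on $\Omega_K$, satisfies
\be\label{psi}\psi\le0\quad\hbox{if }0\le x\le x_1\hbox{ or }|L|\le K,\qquad\psi(z)\le Cx\log|z+3|\quad\hbox{on }H.\ee
The same lemma shows that $\psi>0$ on some subarc of $\Gamma_j$ if $j$ is large.

\begin{claim}\label{C7} There exist $\gamma>0$ and $j_0$ such that, for all $j\ge j_0$ and $\kappa\ge0$,
$$u+\kappa\psi\le0\hbox{ on }\Gamma_{j+1}\quad\Longrightarrow\quad u+(\kappa+\gamma/j)\psi\le0\hbox{ on }\Gamma_j.$$\end{claim}

\proof The function $v=u+\kappa\psi-p_j$ is subharmonic on $\Omega_K\cap\{|z|<\rho_{j+1}\}$. It is non-positive on $\Gamma_{j+1}$ by assumption. On the rest of the boundary, where $x=0$ or $|L|=K$, we have $v\le u\le0$ by (\ref{psi}). Hence $v\le0$ throughout, in particular on $\Omega_K\cap\rho_j\mathcal D$. On the good curves, $v\le u\le-c_1\rho_j\log\rho_j$ by Claim~\ref{C4}. From Claim~\ref{C6} and (\ref{psmall}) we obtain
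$$u+\kappa\psi\le-c_2x/2\qquad(z\in\Gamma_j,~x\ge x_1).$$
Since $\psi\le Cjx$ on $\Gamma_j$ by (\ref{psi}), the assertion holds at these points with $\gamma=c_2/(2C)$. At the points with $x<x_1$ both $u$ and $\psi$ are non-positive.\Ende

\smallskip Fix a large $j\ge j_0$. Starting from $u\le0$ on $\Gamma_n$, $n>j$, repeated application of Claim~\ref{C7} gives
$$u\le-\gamma\Big(\frac1j+\frac1{j+1}+\cdots+\frac1{n-1}\Big)\psi\quad\hbox{on }\Gamma_j.$$
The harmonic series diverges, so $u=-\infty$ on a subarc of $\Gamma_j$. This contradicts our assumption, and proves $P(L,f)\equiv0$.

Consequently $P_{m,R}(L,f)\equiv0$ for some $m$ and some $R\in\mathcal R(W_m)$. The function $R$ is not constant, since $f^{-1}(B)$ is discrete. The field $\C(w^m,R(w))$ lies between $\C(w^m)$ and $\C(w)$, and so equals $\C(w^k)$ for some divisor $k$ of $m$. Thus
$$w^k=\Theta(w^m,R(w))\und R(w)=R_1(w^k)$$
hold with rational functions $\Theta$ and $R_1$. As $L$ is not constant, the assignment $w^m\mapsto L$, $R(w)\mapsto f$ embeds this field into the field of meromorphic functions. Then $h=\Theta(L,f)$ satisfies $L=h^n$ and $f=R_1(h)$, with $n=m/k$, and $R_1^{-1}(B)\setminus\{\infty\}=W_n$. The function $h$ is holomorphic where $L$ is, and is meromorphic in the plane if $f$ is. This proves Theorem~\ref{T1}.\Ende

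\section{Proof of Theorems~\ref{T2} and \ref{T3}}\label{COR}

We note first that, by (\ref{coord}), any holomorphic root $h$ of $L$ assumes every finite value infinitely often in each left half-plane.

\smallskip{\it Proof} of Theorem~\ref{T2}. (i) Let $a$ and $b$ be the shared values. In a left half-plane free of poles of $f$ and $L$, hypothesis {\sc (H)} holds in the form (c), with $A=\{a,b\}$ and $B=\{a,b,\infty\}$. Thus $L=h^n$ and $f=R(h)$. By the preceding remark, $R$ is a polynomial that shares $a$ and $b$ with $w^n$. We conclude as in \cite{AS}. If $e$ is the larger of the two degrees, the polynomial of degree $e$ assumes $a$ and $b$ at no fewer than $e+1$ distinct points. These are zeros of $R(w)-w^n$, so $R(w)=w^n$ and $f=L$.

(ii) If $\infty$ is one of the shared values, then $f$ has at most one pole, and (i) applies. Otherwise {\sc (H)} holds in the form (a), with $A=B=\{a,b,a'\}$. Since $L$ is not a power, $f=R(L)$, and each of the three values has itself as its only finite preimage under $R$. If $e=\deg R$, then $e+2\le|R^{-1}(B)|\le4$. For $e=1$, $R$ is the identity.

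For $e=2$, two of the values, $a$ and $b$, say, have a double preimage, and $R^{-1}(a')=\{a',\infty\}$. Hence
$$\frac{R(w)-a}{R(w)-b}=\alpha\Big(\frac{w-a}{w-b}\Big)^2$$
with a constant $\alpha$. From $R(\infty)=a'$ we get $\alpha=(a'-a)/(a'-b)\ne1$, and from $R(a')=a'$ we get $\alpha^2=1$. Thus $\alpha=-1$ and $a'=\frac12(a+b)$, which is (\ref{quad}). A pole of $L$ would be an $a'$-point of $f$ but not of $L$, so $L$ is entire.\Ende

\smallskip{\it Proof} of Theorem~\ref{T3} and its Addendum. Theorem~\ref{T1} with $A=B=S$ gives $f=R(L)$ and $R^{-1}(S)\setminus\{\infty\}=S$. With $q=|S|$ and $e=\deg R$, the {\sc Riemann}--{\sc Hurwitz} formula yields
$$(q-2)e+2\le|R^{-1}(S)|\le q+1.$$
If $e=1$, then $R^{-1}(S)$ has exactly $q$ elements and thus equals $S$. If $e\ge2$, then $q=3$, $e=2$, and $R^{-1}(S)=S\cup\{\infty\}$. In this case $f$ takes a value in $S$ at any pole of $L$, so $L$ is entire.

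If a M\"obius transformation $M\ne{\rm id}$ permutes $S$, then $M(L)\ne L$ shares $S$ with $L$, and $M(L)$ has finitely many poles if $M$ is affine. This proves the necessity in I and II. Every set of at most four points is permuted by some M\"obius transformation other than the identity, so a set as in I has $|S|\ge5$, and Theorem~\ref{T3} gives $f=L$. A set as in II has $|S|\ge3$. If $f$ has finitely many poles, then $R$ is a polynomial. This excludes the quadratic case, in which $R(\infty)\in S$. Hence $R$ is affine and permutes $S$, and again $f=L$.\Ende

\section{\sc Concluding Remark}

The proof of Theorem~\ref{T1} uses nothing about $L$ beyond Lemma~\ref{SIZE}. In particular it needs no {\sc Euler} product and no information on the critical strip. One case is left open, namely $|A|=2$ and $|B|=3$ without the extra condition in (c); it includes shared sets of the form $\{a,b,\infty\}$. In that case our argument does not exclude that the limit functions in Claim~\ref{C2} are trigonometric, with all their $B$-points multiple. Whether this can really happen I do not know.

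\end{document}
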